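\documentclass[12pt,a4paper]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Summing Toeplitz operators on invariant spaces]{Absolutely summing Toeplitz operators on arbitrary invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fock spaces; Absolutely summing operators; Toeplitz operators; Weyl translations; Banach lattices}
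\subjclass[2020]{30H20, 47B10, 47B35, 46B42}

\begin{abstract}
Let $X$ be a Banach space of entire functions on $\C^n$ which is invariant under the Weyl translations of the Fock space. Under a mild regularity assumption, and with no assumption on the form of the norm, we prove that a positive Toeplitz operator $T_\mu$ is $2$-summing on $X$ if and only if its Berezin transform belongs to $L^2$. If $X$ has cotype $2$, the same condition characterizes $r$-summing operators for every $r\ge1$. For complex symbols we obtain Berezin--Lieb inequalities with constant one, and a Berger--Coburn theorem, for the $2$-summing norm on all such spaces. For Fock and Bergman spaces modelled on a Banach lattice of cotype $2$ or of type $2$, we determine the $r$-summing norm for every $r$. We also show that the criterion fails for M\"obius invariant spaces on the disc.
\end{abstract}

\maketitle

\section{Introduction}

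This paper studies how the summing properties of a Toeplitz operator depend on the space on which it acts. For $z,w\in\C^n$ put $\langle z,w\rangle=\sum z_i\overline{w_i}$. Let $\lambda$ be $\pi^{-n}$ times Lebesgue measure, and let $\|\cdot\|_s$ denote the norm of $L^s=L^s(\C^n,\lambda)$. For an entire function $f$ write
\[
\widehat f(z)=f(z)e^{-|z|^2/2},\qquad k_w(z)=e^{\langle z,w\rangle-|w|^2/2}.
\]
The Fock space $F^p$ consists of the entire functions with $\widehat f\in L^p$. The Weyl translations are the operators
\[
W_af(z)=k_a(z)f(z-a),\qquad a\in\C^n .
\]
The Toeplitz operator and the Berezin transform of a locally finite Borel measure $\mu$ are
\begin{equation}\label{toeplitz}
T_\mu f(z)=\int \widehat f(w)\,k_w(z)\,d\mu(w),\qquad
\widetilde\mu(z)=\int|\widehat{k_z}(w)|^2\,d\mu(w).
\end{equation}
If $d\mu=m\,d\lambda$, we write $T_m$ and $\widetilde m$. The heat transforms of $\mu$ are
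\[
\mu^{(t)}(z)=t^{-n}\int e^{-|z-w|^2/t}\,d\mu(w),\qquad t>0,
\]
so that $\widetilde\mu=\mu^{(1)}$.

Let $1\le r<\infty$, and let $r'$ be the conjugate exponent. The weak $r$-norm of a finite family $(f_k)$ in a Banach space $X$ is
\[
w_r(f_k)=\sup_{\|\xi\|_{X^*}\le1}\Big(\sum_k|\xi(f_k)|^r\Big)^{1/r}
=\sup_{\|c\|_{\ell^{r'}}\le1}\Big\|\sum_kc_kf_k\Big\|_X .
\]
An operator $T$ on $X$ is \emph{$r$-summing} if $(\sum_k\|Tf_k\|^r)^{1/r}\le C\,w_r(f_k)$ for all finite families. The best constant is denoted by $\pi_r(T:X\to X)$, or by $\pi_r(T)$. When we say that $T_\mu$ is $r$-summing on $X$, it is part of the statement that the first integral in \eqref{toeplitz} converges absolutely for all $f\in X$ and all $z$, and that $T_\mu X\subset X$. Otherwise we put $\pi_r(T_\mu)=\infty$.

Summing Carleson embeddings have been described on Hardy spaces by Lef\`evre and Rodr\'iguez-Piazza \cite{LR18}, and on Bergman and Fock spaces in \cite{HJLL24,CHW26,FHWZ25}. For Toeplitz operators with $\mu\ge0$, Isralowitz and Zhu \cite{IZ10} showed that $T_\mu$ is Hilbert--Schmidt on $F^2$ exactly when $\widetilde\mu\in L^2$. Hu and Wang \cite{HW25} proved that, for $1\le p<\infty$,
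\begin{equation}\label{HW}
\pi_r(T_\mu:F^p\to F^p)\simeq\|\widetilde\mu\|_{\kappa(p,r)},\qquad
\kappa(p,r)=
\begin{cases}
2,& p\le2,\\
\max(p',r),& p\ge2,\ r\le2,\\
\min(p,r),& p\ge2,\ r\ge2.
\end{cases}
\end{equation}
Their theorem covers the spaces $F^p_\varphi$ for all weights with $dd^c\varphi\simeq dd^c|z|^2$, and they conjectured an analogue for Bergman spaces. Nuclear Toeplitz operators on Fock spaces are treated in \cite{Fu20,MLZ26}.

All the summing criteria just mentioned concern $L^p$-norms. The proof of \eqref{HW} uses Grothendieck's theorem, interpolation of tensor products and order boundedness, and the exponents are those found by Garling \cite{Ga74} for diagonal operators on $\ell^p$. Yet $\kappa(p,2)=2$ for every $p$. We show that this has nothing to do with $L^p$: it follows from invariance alone.

\begin{definition}\label{def}
An \emph{invariant space} is a nonzero Banach space $X$ of entire functions on $\C^n$, with continuous point evaluations, such that $W_aX\subset X$ for all $a\in\C^n$ and at least one of the following holds:

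{\rm (R1)} the map $a\mapsto W_af$ is norm continuous for each $f\in X$;

{\rm (R2)} the closed unit ball of $X$ is closed under pointwise convergence.
\end{definition}

The operators $W_a$ need not be uniformly bounded, and the norm of $f$ need not be a monotone function of $|f|$. Besides the spaces $F^p$, examples include the images under the Bargmann transform of the Lebesgue, Sobolev and modulation spaces on $\R^n$. On a general invariant space a Toeplitz operator with a bounded symbol can be unbounded, so there is no reduction to diagonal operators on a sequence lattice. Here is our main result.

\begin{theorem}\label{main}
Let $X$ be an invariant space and let $\mu\ge0$.

{\rm (1)} $T_\mu$ is $2$-summing on $X$ if and only if $\widetilde\mu\in L^2$, that is, if and only if $T_\mu$ is Hilbert--Schmidt on $F^2$.

{\rm (2)} If $X$ has cotype $2$, then for every $1\le r<\infty$ the operator $T_\mu$ is $r$-summing on $X$ if and only if $\widetilde\mu\in L^2$. Moreover, $\pi_r(T_\mu)\simeq\|\widetilde\mu\|_2$.

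{\rm (3)} For every $X$ and every $1\le r<\infty$,
\begin{equation}\label{sandwich}
\|\widetilde\mu\|_{\max(r,2)}\lesssim\pi_r(T_\mu:X\to X)\lesssim\|\widetilde\mu\|_{\min(r,2)} .
\end{equation}
\end{theorem}

Neither side of \eqref{sandwich} can be improved, because $\pi_r(T_\mu)$ is equivalent to $\|\widetilde\mu\|_2$ on $F^2$ and to $\|\widetilde\mu\|_r$ on $F^\infty$ (see Corollary \ref{mixed}). In particular, $r=2$ is the only exponent for which the answer is independent of the space.

The next theorem deals with complex symbols. We call $\mu$ \emph{tempered} if $(1+|w|)^{-N}$ is $|\mu|$-integrable for some $N$.

\begin{theorem}\label{complex}
Let $X$ be an invariant space.

{\rm (1)} If every $W_a$ is an isometry of $X$, then for every complex-valued $m\in L^2$,
\begin{equation}\label{BL}
\|\widetilde m\|_2\le\pi_2(T_m:X\to X)\le\|m\|_2 .
\end{equation}
Consequently $R^{-n}\pi_2(T_{m(\cdot/R)})\to\|m\|_2$ as $R\to\infty$.

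{\rm (2)} Let $\mu$ be a tempered complex measure.

\quad{\rm (i)} If $\mu^{(t)}\in L^2$ for some $0<t<\frac12$, then $T_\mu$ is $2$-summing on $X$.

\quad{\rm (ii)} If $T_\mu$ is $2$-summing on $X$, then $\mu^{(t)}\in L^2$ for every $t>\frac12$.
\end{theorem}

For $X=F^2$, \eqref{BL} is the quadratic case of the inequalities of Berezin \cite{Be72} and Lieb \cite{Li73}. The constants are sharp, and depend neither on $X$ nor on the dimension. Part (2) is the analogue of the operator norm estimates of Berger and Coburn \cite{BC94} on $F^2$. The critical time is the expected one, since $\mu^{(1/2)}$ is the Weyl symbol of $T_\mu$ and the Hilbert--Schmidt norm on $F^2$ equals $\|\mu^{(1/2)}\|_2$.

The Bargmann transform turns $T_\mu$ into the localization operator
\[
A_\mu f=\int\langle f,g_w\rangle g_w\,d\mu(w)
\]
of Daubechies \cite{Da88}, where the $g_w$ are the Gaussian coherent states on $\R^n$; see \cite{Fo89}. It turns the $W_a$ into time-frequency shifts, which are isometries of $L^p(\R^n)$. Condition (R1) holds for $p<\infty$, and (R2) holds for $p=\infty$ by weak$^*$ compactness. We therefore obtain the following.

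\begin{corollary}
Let $1\le p\le\infty$ and $\mu\ge0$. Then $A_\mu$ is $2$-summing on $L^p(\R^n)$ if and only if $\widetilde\mu\in L^2$. If $p\le2$, this is also the condition for $A_\mu$ to be $r$-summing, for any $1\le r<\infty$.
\end{corollary}

Our last result gives all $r$ when the norm does come from a lattice. It needs no group action, and so it applies to general weights and domains. Let $K$ be the reproducing kernel of a Hilbert space of holomorphic functions on a domain $\Omega\subset\C^n$, with $K(z,z)>0$. Put
\[
\widehat f(z)=\frac{f(z)}{\sqrt{K(z,z)}},\qquad k_w=\frac{K(\cdot,w)}{\sqrt{K(w,w)}},
\]
and define $T_\mu$ and $\widetilde\mu$ by \eqref{toeplitz}. Let $\{Q_j\}$ be a locally finite partition of $\Omega$ into nonempty relatively compact Borel sets, and assume that for some $c_0>0$,
\begin{equation}\label{cells}
|\widehat{k_w}(z)|\ge c_0\qquad\text{whenever } z,w\in Q_j .
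\end{equation}
Let $E$ be a Banach lattice of sequences $(x_j)$ which contains the unit vectors $e_j$ and has the Fatou property. The latter means that $x\in E$ as soon as the finite sections of $x$ are bounded in $E$, and that $\|x\|_E$ is the supremum of their norms. We call $E$ \emph{admissible} if the matrix
\[
A_{ij}=\sup\{|\widehat{k_w}(z)|:z\in Q_i,\ w\in Q_j\}
\]
acts boundedly on $E$. Let $X_E$ be the Banach space of holomorphic functions on $\Omega$ with
\[
\|f\|_{X_E}=\Big\|\Big(\sup_{Q_j}|\widehat f|\Big)_j\Big\|_E<\infty .
\]

Write $\|x\|_\circ=\big\|\sum_jx_je_j/\|e_j\|_E\big\|_E$ for the normalized norm. For a sequence $a$, define
\begin{align}
N_r(a)&=\sup\Big\{\Big(\sum_k\|ay_k\|_\circ^r\Big)^{1/r}:\ \sum_k|y_k|^r\le1\Big\},&& 2\le r<\infty,\label{Nlarge}\\
N_r(a)&=\sup\big\{\|au\|_{\ell^r}:\ \|uc\|_\circ\le\|c\|_{\ell^{r'}}\text{ for all }c\big\},&& 1\le r<2 .\label{Nsmall}
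\end{align}
Here products and inequalities are coordinatewise, the sequences $y_k$ and $u$ are finitely supported, and $k$ runs over a finite set. The norm \eqref{Nlarge} is that of the $r$-concave envelope of the normalized lattice.

\begin{theorem}\label{lattice}
Let $E$ be admissible, let $\mu\ge0$, and put $a_j=\mu(Q_j)$.

{\rm (1)} We always have $\pi_2(T_\mu:X_E\to X_E)\simeq\|a\|_{\ell^2}$.

{\rm (2)} If $E$ has cotype $2$, then $\pi_r(T_\mu:X_E\to X_E)\simeq\|a\|_{\ell^2}$ for all $1\le r<\infty$.

{\rm (3)} Suppose that $\|x\|_\circ\le M\|x\|_{\ell^2}$ for all finitely supported $x$, as is the case if $E$ has type $2$ or is $2$-convex. Then
\[
\pi_r(T_\mu:X_E\to X_E)\simeq N_r(a)\qquad\text{for all }1\le r<\infty .
\]
\end{theorem}

For $E=\ell^p$, parts (2) and (3) are the two halves of \eqref{HW}. The Bergman space conjecture of \cite{HW25} is a special case of part (2). Since that case can also be deduced from Garling's theorem, we claim no priority for it.

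The main new step is a pointwise splitting of the test functions, given in \eqref{split}. It transfers the summation over a weakly summable family to the symbol, where the Hausdorff--Young inequality applies. We combine it with the classical expansion of a Toeplitz operator in Weyl translations \cite{We84,BC94}. The averaging arguments and the use of Khintchine's inequality for diagonal operators go back to Garling \cite{Ga74}.

Section 2 collects the tools. Theorems \ref{main} and \ref{complex} are proved in Section 3, and Theorem \ref{lattice} in Section 4, where we also work out examples. In Section 5 we show that Theorem \ref{main} has no analogue for M\"obius invariant spaces, and we state what remains open.

The notation $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. The constants may depend on the space, on $r$ and on $n$, but never on the symbol.

\section{Preliminaries}

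\subsection{Absolutely summing operators.}
We use the following standard facts.

{\rm (1)} \textbf{Ideal property and inclusion} \cite[Chapter 2]{DJT95}. The $r$-summing operators form a Banach space under $\pi_r$. We have $\pi_r(STR)\le\|S\|\,\pi_r(T)\,\|R\|$, and $\pi_s\le\pi_r$ for $s\ge r$.

{\rm (2)} \textbf{Cotype} \cite[Corollary 11.16]{DJT95}. If $X$ has cotype $2$, then for operators on $X$,
\begin{equation}\label{cotype}
\pi_r(T)\simeq\pi_2(T),\qquad1\le r<\infty .
\end{equation}

{\rm (3)} \textbf{Eigenvalues} (Pietsch for $r=2$, and \cite{JKMR79} for $r>2$; see \cite{Ko86}). If $T$ acts on a finite-dimensional space and has eigenvalues $\tau_j$, counted with multiplicity, then
\begin{equation}\label{eigen}
\Big(\sum_j|\tau_j|^r\Big)^{1/r}\le\pi_r(T),\qquad 2\le r<\infty .
\end{equation}

{\rm (4)} \textbf{Traces.} If $T$ is $2$-summing on $X$ and $S$ has finite rank, then
\begin{equation}\label{trace}
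|\tr(TS)|\le\pi_2(T)\,\pi_2(S).
\end{equation}
Indeed, Pietsch's factorization theorem gives $T=UV$ and $S=U'V'$, where $U,U'$ are contractions defined on Hilbert spaces, $\pi_2(V)\le\pi_2(T)$ and $\pi_2(V')\le\pi_2(S)$. The operator $TS$ has the same nonzero eigenvalues as $(V'U)(VU')$. The latter is a product of Hilbert--Schmidt operators with norms at most $\pi_2(S)$ and $\pi_2(T)$, so Weyl's inequality gives \eqref{trace}.

{\rm (5)} \textbf{Khintchine's inequality} \cite[Chapter 1]{DJT95}. If $\varepsilon=(\varepsilon_j)$ are independent random signs, then $\E|\sum_j\varepsilon_jc_j|^r\simeq\|c\|_{\ell^2}^r$, with constants depending only on $r$.

\subsection{The symplectic Fourier transform.}
Put $\chi_a(w)=e^{2i\im\langle a,w\rangle}$. For a finite measure $\sigma$ let
\[
\F\sigma(a)=\int\chi_a(w)\,d\sigma(w).
\]
A function $g$ is identified with the measure $g\,d\lambda$. With this normalization $\F$ is unitary on $L^2$, and
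\begin{equation}\label{HY}
\|\F g\|_{r'}\le\|g\|_r,\qquad1\le r\le2 .
\end{equation}
The transform extends to tempered distributions, and
\begin{equation}\label{heat}
\F\mu^{(t)}=e^{-t|a|^2}\F\mu .
\end{equation}
We allow $t=0$ when $\mu$ is a function, with $\mu^{(0)}=\mu$. Direct computation gives
\begin{equation}\label{weyl}
W_bW_a=e^{-i\im\langle b,a\rangle}W_{a+b},\qquad
\widehat{W_ak_z}(z)=e^{-|a|^2/2}\,\overline{\chi_a(z)} .
\end{equation}
Throughout, $\Lambda=\Z^{2n}\subset\C^n$ and $Q=[0,1)^{2n}$.

\subsection{Invariant spaces.}

\begin{lemma}\label{basic}
Let $X$ be an invariant space.

{\rm (1)} There is a function $\omega(a)=C_0e^{c|a|}$, with $c\ge0$, such that $\|W_a\|\le\omega(a)$. Moreover, $|\widehat f(z)|\lesssim\omega(z)\|f\|$ for $f\in X$.

{\rm (2)} Let $f_1,\dots,f_N\in X$, and let $h_1,\dots,h_N$ be continuous functions with $\omega h_l\in L^1$. Then the function $g(z)=\int\sum_lh_l(a)W_af_l(z)\,d\lambda(a)$ belongs to $X$, and
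\[
\|g\|\le\int\omega(a)\Big\|\sum_lh_l(a)f_l\Big\|\,d\lambda(a).
\]
\end{lemma}

\begin{proof}
Each $W_a$ is bounded, by the closed graph theorem. Under either (R1) or (R2) the function $a\mapsto\|W_a\|$ is lower semicontinuous. By Baire's theorem it is bounded on some ball. By \eqref{weyl} it is then bounded near the origin, and hence grows at most exponentially. Since $\widehat f(z)=W_{-z}f(0)$, part (1) follows.

In part (2), under (R1) the integral is a Bochner integral. Under (R2), $g$ is the pointwise limit of a sequence of Riemann sums over expanding cubes. The norms of these sums are bounded by the corresponding Riemann sums of the right-hand side, and (R2) applies.
\end{proof}

When the $W_a$ are isometries, we take $\omega\equiv1$.

\begin{lemma}\label{expansion}
Let $X$ be an invariant space and let $f\in X$. For every finite complex measure $\sigma$,
\begin{equation}\label{spread}
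T_\sigma f(z)=\int e^{-|a|^2/2}\,\F\sigma(a)\,W_af(z)\,d\lambda(a).
\end{equation}
In particular, $T_\sigma f\in X$, and $k_w\in X$ for every $w$. Formula \eqref{spread} also holds for tempered $\sigma$, if the right-hand side is read as the action of the distribution $\F\sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, the entire function $h(a)=e^{\langle a,w\rangle}f(z-a)$ is $O(e^{|a|^2/2+C|a|})$. The reproducing formula therefore applies to it, and
\begin{align*}
\int e^{-|a|^2/2}\chi_a(w)W_af(z)\,d\lambda(a)
&=\int h(a)e^{\langle z-w,a\rangle}e^{-|a|^2}\,d\lambda(a)\\
&=h(z-w)=\widehat f(w)k_w(z).
\end{align*}
Integration against $\sigma$ gives \eqref{spread}, and Lemma \ref{basic}(2) shows that $T_\sigma f\in X$. Taking $\sigma=\delta_w$ and a translate $f$ of a nonzero element with $f(w)\neq0$, we get $k_w\in X$.

By Cauchy's estimates, $a\mapsto e^{-s|a|^2}W_af(z)$ is a Schwartz function for every $s>0$. So the last assertion is the definition of $\F\sigma$.
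\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{complex}}

In this section $X$ is an invariant space. For $1\le r\le2$ and $0\le t<\frac12$ put
\[
C_X(r,t)=\big\|\,\omega(a)e^{-(\frac12-t)|a|^2}\big\|_r<\infty .
\]
If $\omega\equiv1$, then
\begin{equation}\label{const}
C_X(2,t)=(1-2t)^{-n/2}.
\end{equation}

\subsection{The upper estimate.}

\begin{proposition}\label{upper}
Let $1\le r\le2$ and $0\le t<\frac12$. Let $\mu$ be a locally finite complex measure, assumed to be a function if $t=0$. Then
\[
\pi_r(T_\mu:X\to X)\le C_X(r,t)\,\big\||\mu|^{(t)}\big\|_r .
\]
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Suppose first that $\mu$ is a finite measure. Let $f_1,\dots,f_N\in X$ satisfy $w_r(f_k)\le1$, so that
\begin{equation}\label{weak}
\Big\|\sum_lc_lf_l\Big\|\le\|c\|_{\ell^{r'}}\qquad\text{for all }c\in\C^N .
\end{equation}
Define Borel functions on $\C^n$ by
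\[
\rho=\Big(\sum_l|f_l|^r\Big)^{1/r},\qquad
\theta_k=\frac{f_k}{\rho},\qquad
\theta_l^*=\overline{\theta_l}\,|\theta_l|^{r-2},
\]
with $\theta_k=0$ where $\rho=0$ and $\theta_l^*=0$ where $\theta_l=0$. At every point we have
\[
\|(\theta_k)_k\|_{\ell^r}\le1,\qquad\|(\theta_l^*)_l\|_{\ell^{r'}}\le1,\qquad\sum_l\theta_l^*f_l=\rho .
\]
Hence $f_k=\sum_l\theta_k\theta_l^*f_l$. Since $T_\mu f$ depends only on the measure $f\mu$, this gives
\begin{equation}\label{split}
T_\mu f_k=\sum_lT_{\sigma_{kl}}f_l,\qquad\text{where }\ \sigma_{kl}=\theta_k\theta_l^*\,\mu .
\end{equation}

Put $g_{kl}=\sigma_{kl}^{(t)}$, which belongs to $L^1\cap L^r$. By \eqref{spread} and \eqref{heat},
\[
T_\mu f_k=\int e^{-(\frac12-t)|a|^2}\,W_a\Big(\sum_l\F g_{kl}(a)f_l\Big)\,d\lambda(a).
\]
We now apply, in this order, Lemma \ref{basic}(2) with \eqref{weak}, H\"older's inequality, \eqref{HY}, and Minkowski's inequality for $r\le r'$. We get
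\begin{align*}
\|T_\mu f_k\|
&\le\int\omega(a)e^{-(\frac12-t)|a|^2}\,\big\|(\F g_{kl}(a))_l\big\|_{\ell^{r'}}\,d\lambda(a)\\
&\le C_X(r,t)\,\big\|(\|\F g_{kl}\|_{r'})_l\big\|_{\ell^{r'}}\\
&\le C_X(r,t)\,\big\|(\|g_{kl}\|_r)_l\big\|_{\ell^{r'}}\\
&\le C_X(r,t)\,\Big\|\,\|(g_{kl})_l\|_{\ell^{r'}}\Big\|_r .
\end{align*}
The heat kernel is positive, so Minkowski's integral inequality gives the pointwise bounds
\[
\|(g_{kl})_l\|_{\ell^{r'}}\le\big(|\theta_k|\,|\mu|\big)^{(t)},\qquad
\sum_k\Big(\big(|\theta_k|\,|\mu|\big)^{(t)}\Big)^r\le\big(|\mu|^{(t)}\big)^r .
\]
Therefore $\sum_k\|T_\mu f_k\|^r\le C_X(r,t)^r\,\||\mu|^{(t)}\|_r^r$, as required.

Now let $\mu$ be general. Since $|\mu|^{(t)}\in L^r$, the $|\mu|$-measures of unit balls are bounded. By Lemma \ref{basic}(1), the integral defining $T_\mu f(z)$ converges absolutely. Let $\mu_R$ be the restriction of $\mu$ to $\{|w|<R\}$. By the first part and dominated convergence, the operators $T_{\mu_R}$ satisfy the Cauchy condition for $\pi_r$ as $R\to\infty$. Their limit is $T_\mu$, because $T_{\mu_R}f\to T_\mu f$ pointwise.
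\end{proof}

\subsection{The lower estimate.}
For an operator $T$ on $X$ put $\widetilde T(z)=\widehat{Tk_z}(z)$. For $T=T_\mu$ this is $\widetilde\mu(z)$.

\begin{proposition}\label{lower}
Let $2\le r<\infty$, and let $T$ be an $r$-summing operator on $X$ for which $\widetilde T$ is measurable. Then $\|\widetilde T\|_r\lesssim\pi_r(T)$.
\end{proposition}

\begin{proof}
Fix $y\in Q$ and an integer $N\ge1$. For $j\in\Lambda$ let $\beta_j=\prod_{i=1}^{2n}(1-|j_i|/N)_+$, and let $J=\{j:\beta_j>0\}$. The function
\[
\Phi(a)=\sum_{j\in J}\beta_j\chi_a(j)
\]
is a product of Fej\'er kernels. It is nonnegative and $\pi\Lambda$-periodic, and has mean $1$ over every period cube.

Let $G$ be $\C^J$ with the norm
\[
\|c\|_G=\sup_{b\in\C^n}\Big\|\sum_{j\in J}\chi_b(j)c_jk_{y+j}\Big\|_X .
\]
This is a norm because the kernels are linearly independent. The diagonal maps $M_bc=(\chi_b(j)c_j)_j$ are isometries of $G$. Define $R:G\to X$ and $S:X\to G$ by
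\[
Rc=\sum_{j\in J}c_jk_{y+j},\qquad Sf=\big(\beta_j\widehat f(y+j)\big)_{j\in J}.
\]
Clearly $\|R\|\le1$. Next, $\|Sf\|_G=\sup_b\|T_{\sigma_b}f\|$, where $\sigma_b=\sum_j\chi_b(j)\beta_j\delta_{y+j}$, and
\[
\F\sigma_b(a)=\chi_a(y)\Phi(a+b).
\]
By \eqref{spread} and Lemma \ref{basic}(2),
\[
\|S\|\le\sup_b\int\omega(a)e^{-|a|^2/2}\,\Phi(a+b)\,d\lambda(a)\le C .
\]
The last bound is obtained by summing over the period cubes, and $C$ does not depend on $N$ or $y$.

Let $D$ be the average of $M_b^{-1}STRM_b$ over $b\in[0,\pi)^{2n}$. Then $\pi_r(D)\le C\pi_r(T)$. By orthogonality of the characters, $D$ is diagonal, with entries $\beta_j\widetilde T(y+j)$. We apply \eqref{eigen} and let $N\to\infty$ to obtain
\[
\sum_{j\in\Lambda}|\widetilde T(y+j)|^r\le C^r\pi_r(T)^r .
\]
It remains to integrate over $y\in Q$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
For $\mu\ge0$ we have $\mu^{(1/4)}\le4^n\widetilde\mu$. So Proposition \ref{upper} gives $\pi_r(T_\mu)\lesssim\|\widetilde\mu\|_r$ for $r\le2$, while Proposition \ref{lower} gives $\|\widetilde\mu\|_r\lesssim\pi_r(T_\mu)$ for $r\ge2$. Since $\pi_r$ decreases with $r$, we obtain \eqref{sandwich}.

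The case $r=2$ is part (1). Its Hilbert--Schmidt formulation follows by taking $X=F^2$, where the $2$-summing and Hilbert--Schmidt norms agree. Part (2) follows from \eqref{cotype}. \qed

\subsection{Proof of Theorem \ref{complex}(1).}
The upper bound in \eqref{BL} is Proposition \ref{upper} with $t=0$, in view of \eqref{const}.

For the lower bound, let $\sigma$ be a finitely supported measure. Then $T_\sigma$ has finite rank and $\tr(T_mT_\sigma)=\int\widetilde m\,d\sigma$. By \eqref{trace}, Proposition \ref{upper} and \eqref{const},
\[
\Big|\int\widetilde m\,d\sigma\Big|\le(1-2t)^{-n/2}\,\pi_2(T_m)\,\big\||\sigma|^{(t)}\big\|_2,\qquad0<t<\tfrac12 .
\]
Let $g$ be continuous with compact support, and let $\sigma$ run through the Riemann sums of $g\,d\lambda$ as the mesh tends to zero. Since $\widetilde m$ is continuous, the left-hand side tends to $|\int\widetilde m\,g\,d\lambda|$. Also $\||\sigma|^{(t)}\|_2\to\||g|^{(t)}\|_2\le\|g\|_2$. Letting $t\to0$, we get
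\[
\Big|\int\widetilde m\,g\,d\lambda\Big|\le\pi_2(T_m)\,\|g\|_2 ,
\]
and \eqref{BL} follows by duality.

Finally, for the symbol $m(\cdot/R)$ the two outer terms of \eqref{BL} are $R^n\|m^{(1/R^2)}\|_2$ and $R^n\|m\|_2$. Since $m^{(s)}\to m$ in $L^2$ as $s\to0$, the limit formula follows. \qed

\subsection{Proof of Theorem \ref{complex}(2).}
Put $\eta=e^{-|a|^2/2}\F\mu$.

(i) By \eqref{heat}, $\eta=e^{-(\frac12-t)|a|^2}\F\mu^{(t)}$ with $\F\mu^{(t)}\in L^2$. Hence
\begin{equation}\label{amalgam}
\sum_{b\in\Lambda}\omega(b)\,\|\eta\|_{L^2(b+Q)}<\infty .
\end{equation}
Apply Lemma \ref{expansion}, and move the factor $e^{-t|a|^2}$ from the test function to $\F\mu$. This gives
\[
T_\mu f(z)=\int\eta(a)W_af(z)\,d\lambda(a),
\]
with an absolutely convergent integral. For $b\in\Lambda$ define $m_b\in L^2$ by
\[
\F m_b(a)=e^{|a|^2/2}\,e^{i\im\langle b,a\rangle}\,\eta(a+b)\,\mathbf 1_Q(a).
\]
By \eqref{weyl} and Lemma \ref{expansion}, the part of the integral over $b+Q$ equals $W_bT_{m_b}f(z)$. Proposition \ref{upper} gives
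\[
\pi_2(W_bT_{m_b})\lesssim\omega(b)\|m_b\|_2\lesssim\omega(b)\|\eta\|_{L^2(b+Q)} .
\]
By \eqref{amalgam}, the series $\sum_bW_bT_{m_b}$ converges for the norm $\pi_2$. Its sum is $T_\mu$.

(ii) Fix $b\in\Lambda$, and consider the distribution
\[
u_b=e^{i\im\langle b,a\rangle}e^{-|a-b|^2/2}\,\eta .
\]
By Lemma \ref{expansion} and \eqref{weyl}, the Berezin transform of $W_{-b}T_\mu$ is the continuous function $\chi_b\,\F^{-1}u_b$. Proposition \ref{lower} shows that $u_b\in L^2$, with
\[
\|u_b\|_2\lesssim\pi_2(W_{-b}T_\mu)\le\omega(b)\,\pi_2(T_\mu).
\]
Thus $\eta$ is locally square integrable, and $\|\eta\|_{L^2(b+Q)}\lesssim\omega(b)\pi_2(T_\mu)$. Since $\omega$ grows at most exponentially, $\F\mu^{(t)}=e^{-(t-\frac12)|a|^2}\eta$ belongs to $L^2$ for every $t>\frac12$. \qed

\section{Proof of Theorem \ref{lattice}}

We use the notation introduced before Theorem \ref{lattice}. For a finite set $J$ of indices, $E_J$ is the span of $\{e_j:j\in J\}$ in $E$, and $D_ax=ax$ is the diagonal operator.

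\subsection{Reduction to diagonal operators.}
Reductions of this kind are familiar for $\ell^p$; see \cite{FHWZ25}. The following version holds for every admissible lattice.

\begin{lemma}\label{transfer}
Let $E$ be admissible, let $\mu\ge0$ and $a_j=\mu(Q_j)$, and put
\[
d_r(a)=\sup_J\pi_r(D_a:E_J\to E_J).
\]
Then, for $1\le r<\infty$,
\[
c_0^2\,\|A\|^{-1}d_r(a)\le\pi_r(T_\mu:X_E\to X_E)\le\|A\|\,d_r(a).
\]
\end{lemma}

\begin{proof}
For a finite set $J$ and points $w=(w_j)_{j\in J}$ with $w_j\in Q_j$, put
\[
R_wc=\sum_{j\in J}c_jk_{w_j},\qquad S_wf=\big(\widehat f(w_j)\big)_{j\in J}.
\]
Then $\|R_w:E_J\to X_E\|\le\|A\|$ and $\|S_w:X_E\to E_J\|\le1$.

Suppose that $T_\mu$ is $r$-summing. The diagonal entries of $S_wT_\mu R_w$ are $\widetilde\mu(w_j)$, and $\widetilde\mu(w_j)\ge c_0^2a_j$ by \eqref{cells}. Averaging over conjugations by sign changes extracts the diagonal part without increasing $\pi_r$. Composing with a diagonal contraction then gives the first inequality.

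Conversely, let $d_r(a)<\infty$. For $f\in X_E$ put $Lf=(\int_{Q_j}|\widehat f|\,d\mu)_j$. Fix $J$, and choose the points $w_j$ at random, with distributions $a_j^{-1}\mu|_{Q_j}$ (arbitrarily if $a_j=0$). Then $\mathbf 1_JLf=\E|D_aS_wf|$. Hence, for any finite family $(f_k)$,
\[
\Big(\sum_k\|\mathbf 1_JLf_k\|_E^r\Big)^{1/r}
\le\E\Big(\sum_k\|D_aS_wf_k\|_E^r\Big)^{1/r}\le d_r(a)\,w_r(f_k).
\]
By the Fatou property the same bound holds without $\mathbf 1_J$. For $z\in Q_i$ we have
\[
\int|\widehat f(w)|\,|\widehat{k_w}(z)|\,d\mu(w)\le\sum_jA_{ij}(Lf)_j .
\]
So the integral defining $T_\mu f$ converges absolutely and locally uniformly, and
\[
\|T_\mu f\|_{X_E}\le\|A\|\,\|Lf\|_E .
\]
This proves the second inequality.
\end{proof}

\subsection{Diagonal operators on lattices.}
The operator $D_a$ commutes with rescaling of the coordinates. We may therefore replace $\|\cdot\|_E$ by $\|\cdot\|_\circ$ when computing $d_r(a)$.

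Part (1) of the next proposition extends the formula $\pi_2(\mathrm{id})=\sqrt{\dim}$ of Garling and Gordon \cite{GG71} in the lattice case, and may be known to specialists. The description of summing diagonal operators on lattices other than $\ell^p$ is raised, in a dual form, in \cite[Section 10]{DKO26}.

\begin{proposition}\label{diagonal}
Let $G=(\C^J,\|\cdot\|_\circ)$ be a finite-dimensional lattice with $\|e_j\|_\circ=1$.

{\rm (1)} $\pi_2(D_a:G\to G)=\|a\|_{\ell^2}$.

{\rm (2)} If $\|x\|_\circ\le M\|x\|_{\ell^2}$ for all $x$, then $\pi_r(D_a:G\to G)\simeq N_r(a)$ for $1\le r<\infty$, with constants depending only on $r$ and $M$.
\end{proposition}

\begin{proof}
(1) The lower bound is \eqref{eigen}. For the upper bound we use the splitting of Section 3, with random signs in place of Weyl translations. Let $w_2(x_k)\le1$. Put $\rho=(\sum_l|x_l|^2)^{1/2}$ and $\theta_k=x_k/\rho$, with $\theta_k=0$ where $\rho=0$. For $c\in\C^J$ let
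\[
h_l(\varepsilon)=\sum_{j\in J}\varepsilon_jc_j\overline{\theta_l(j)} .
\]
Then $c\rho=\E\big[\varepsilon\sum_lh_l(\varepsilon)x_l\big]$, as one checks coordinate by coordinate. Therefore
\[
\|c\rho\|_\circ\le\E\Big(\sum_l|h_l(\varepsilon)|^2\Big)^{1/2}\le\|c\|_{\ell^2}.
\]
Since $ax_k=(a\theta_k)\rho$, we obtain
\[
\sum_k\|ax_k\|_\circ^2\le\sum_k\|a\theta_k\|_{\ell^2}^2\le\|a\|_{\ell^2}^2 .
\]

(2) We identify $G^*$ with $\C^J$. By duality, $\|\xi\|_{\ell^2}\le M$ for every $\xi$ in its unit ball $B$.

\emph{Case 1: $r\ge2$.} The coordinate functionals lie in $B$. So $w_r(x_k)\le1$ implies $\sum_k|x_k|^r\le1$, and hence $\pi_r(D_a)\le N_r(a)$.

Conversely, let $\sum_k|y_k|^r\le1$. Consider the family of all vectors $2^{-|J|/r}\varepsilon y_k$, indexed by $k$ and $\varepsilon\in\{\pm1\}^J$. For $\xi\in B$, the inequalities of Khintchine and Minkowski give
\[
\sum_k\E\Big|\sum_j\varepsilon_jy_k(j)\xi_j\Big|^r
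\lesssim\sum_k\|y_k\xi\|_{\ell^2}^r
\le\Big\|\xi\Big(\sum_k|y_k|^r\Big)^{1/r}\Big\|_{\ell^2}^r\le M^r .
\]
So the weak $r$-norm of this family is at most $CM$. It follows that
\[
\Big(\sum_k\|ay_k\|_\circ^r\Big)^{1/r}\le CM\,\pi_r(D_a).
\]

\emph{Case 2: $r<2$.} For $u\in\C^J$ we have
\begin{equation}\label{polar}
w_r(u_je_j)=\sup_{\|c\|_{\ell^{r'}}\le1}\|uc\|_\circ=\sup_{\xi\in B}\|u\xi\|_{\ell^r}.
\end{equation}
Testing $D_a$ on the family $(u_je_j)$ gives $N_r(a)\le\pi_r(D_a)$.

Conversely, suppose that $N_r(a)\le1$. Let $\mathcal C\subset\R_+^J$ be the convex hull of $\{|\xi|^r:\xi\in B\}$, which is compact. We claim that $|a|^r\le\zeta$ for some $\zeta\in\mathcal C$. If not, we can separate $|a|^r$ from the closed convex set $\mathcal C-\R_+^J$. This gives $v\in\R_+^J$ with
\[
\sum_jv_j|\xi_j|^r\le1\quad\text{for all }\xi\in B,\qquad\sum_jv_j|a_j|^r>1 .
\]
By \eqref{polar}, the vector $u=v^{1/r}$ then contradicts $N_r(a)\le1$.

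Thus $|a|^r\le\sum_i\tau_i|\xi^i|^r$ for some $\xi^i\in B$ and $\tau_i\ge0$ with $\sum_i\tau_i=1$. The triangle inequality in $\ell^{2/r}$ and Khintchine's inequality give
\[
\|ax\|_\circ^r\le M^r\|ax\|_{\ell^2}^r\le M^r\sum_i\tau_i\|x\xi^i\|_{\ell^2}^r
\lesssim M^r\sum_i\tau_i\,\E\Big|\sum_j\varepsilon_j\xi^i_jx_j\Big|^r .
\]
Each $\varepsilon\xi^i$ lies in $B$. Summing over a finite family of vectors $x$, we get $\pi_r(D_a)\le CM$.
\end{proof}

\subsection{End of the proof.}
Parts (1) and (3) of Theorem \ref{lattice} follow from Lemma \ref{transfer} and Proposition \ref{diagonal}, on taking the supremum over $J$. For part (2), note that $E_J$ is the range of a contractive projection on $E$. So $\pi_r(D_a:E_J\to E_J)=\pi_r(D_{a\mathbf 1_J}:E\to E)$. By \eqref{cotype} on $E$ we have $d_r(a)\simeq d_2(a)=\|a\|_{\ell^2}$. \qed

\subsection{Examples.}
Let $\varphi\in C^2(\C^n)$ satisfy $dd^c\varphi\simeq dd^c|z|^2$, and let $K$ be the kernel of $F^2_\varphi$. By \cite{SV12}, $K(z,z)\simeq e^{2\varphi(z)}$ and $|\widehat{k_w}(z)|\lesssim e^{-\delta|z-w|}$ for some $\delta>0$, and \eqref{cells} holds for the cubes of a sufficiently fine grid.

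We index these cubes by $\Z^{2n}$. Every lattice with the Fatou property on which the index shifts are isometries is then admissible. By the sub-mean value inequality, $X_{\ell^p}=F^p_\varphi$. The normalization of the symbol in \cite{HW25} differs from ours by the factor $K(w,w)e^{-2\varphi(w)}\simeq1$.

Now write $\Z^{2n}=\Z^n\times\Z^n$ and take $E=\ell^p(\ell^q)$. For the Gaussian weight, these spaces $X_E$ are the Bargmann images of the modulation spaces. Recall $\kappa$ from \eqref{HW}, which makes sense for $p=\infty$ as well.

\begin{corollary}\label{mixed}
Let $E=\ell^p(\ell^q)$, where either $1\le p,q\le2$ or $2\le p,q\le\infty$. Then, for $\mu\ge0$ and $1\le r<\infty$,
\[
\pi_r(T_\mu:X_E\to X_E)\simeq\big\|(\mu(Q_j))_j\big\|_{\ell^{\kappa(p,r)}(\ell^{\kappa(q,r)})} .
\]
\end{corollary}

\begin{proof}
If $p,q\le2$, then $E$ has cotype $2$. If $p,q\ge2$, then Theorem \ref{lattice}(3) applies with $M=1$, and we must compute $N_r(a)$.

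Let $r<2$. By H\"older's inequality, the condition on $u$ in \eqref{Nsmall} means $\|u\|_{\ell^s(\ell^t)}\le1$, where $1/s=(1/p-1/r')_+$ and $1/t=(1/q-1/r')_+$. A second use of H\"older's inequality gives the exponents $\max(p',r)$ and $\max(q',r)$.

Let $r\ge2$. The norm of $\ell^{\min(p,r)}(\ell^{\min(q,r)})$ dominates that of $E$, and it is $r$-concave by Minkowski's inequality. So it dominates $N_r$.

For the converse we may assume that $a$ is finitely supported, and use in \eqref{Nlarge} a random vector $y$ with $\E|y|^r\le1$. If $q\le r$, start with $y=1$ on the support of $a$. If $q>r$, choose in each nonzero block $a_i=(a_{ij})_j$ one coordinate $j$ with probability $\tau_{ij}=|a_{ij}|^r/\|a_i\|_{\ell^r}^r$. Give $y$ the value $\tau_{ij}^{-1/r}$ there, and $0$ on the rest of the block. In both cases the $i$th block of $ay$ has $\ell^q$-norm $\|a_i\|_{\ell^{\min(q,r)}}$. If $p>r$, make the same kind of random choice among the blocks, independently. Then $\|ay\|_E$ equals the required norm of $a$.
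\end{proof}

Next let $\Omega$ be the unit ball, and let $K$ be its Bergman kernel. The usual Toeplitz operator with symbol $\nu$ is our $T_\mu$ with $d\mu=K(w,w)\,d\nu$. Take cells $Q_j\ni z_j$ comparable to Bergman balls of a small fixed radius, and let
\[
\|x\|_E^p=\sum_j|x_j|^p(1-|z_j|^2)^{(n+1)(1-p/2)} .
\]
Then $X_E$ is the Bergman space $A^p$. For $1<p<\infty$ the lattice $E$ is admissible, because the operator with kernel $|K|$ is bounded on $L^p$; see \cite[Chapter 2]{Zh05}. The normalized lattice is $\ell^p$, so
\[
\pi_r(T_\mu:A^p\to A^p)\simeq\|a\|_{\ell^{\kappa(p,r)}} .
\]
For $p\le2$ the right-hand side is finite exactly when $\int\widetilde\mu(z)^2K(z,z)\,dv(z)<\infty$, where $dv$ is Lebesgue measure; see \cite{Zh07}. This is the statement conjectured in \cite{HW25}.

\section{Further Remarks}

Theorem \ref{lattice}(1) treats Fock and Bergman spaces alike, and one may expect Theorem \ref{main} to carry over to the Bergman setting as well. It does not. On the unit disc the analogues of the Weyl translations are the unitary operators $U_\psi f=(f\circ\psi)\psi'$ on $A^2$, where $\psi$ is an automorphism.

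\begin{proposition}
Let $X=\{F':F\in H^\infty\}$, with the norm $\|F'\|=\inf_{c\in\C}\|F-c\|_\infty$. Then $X$ has continuous point evaluations and satisfies {\rm (R2)}, and every $U_\psi$ is an isometry of $X$. However, there is $\mu\ge0$ such that $T_\mu$ is Hilbert--Schmidt on $A^2$ and does not map $X$ into itself.
\end{proposition}

\begin{proof}
The first assertions follow from Cauchy's estimates, Montel's theorem and the chain rule. Here $\widehat f(w)=(1-|w|^2)f(w)$ and $k_w(z)=(1-|w|^2)(1-z\overline w)^{-2}$. Let
\[
x_j=\tanh(\pi j),\qquad\mu=\sum_{j\ge1}j^{-1}\delta_{x_j}.
\]
The inner product of $k_{x_j}$ and $k_{x_l}$ in $A^2$ is $\cosh^{-2}(\pi(j-l))$. So the square of the Hilbert--Schmidt norm of $T_\mu$ is
\[
\sum_{j,l}\frac{1}{jl\,\cosh^4(\pi(j-l))}<\infty .
\]
The function $F(z)=\big(\frac{1+z}{1-z}\big)^i$ is bounded. It satisfies $F(x_j)=1$ and $(1-z^2)F'=2iF$. Hence
\[
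T_\mu F'=2i\sum_{j\ge1}j^{-1}k_{x_j}.
\]
Each $k_{x_j}$ is positive on $(0,1)$ and has integral $1+x_j\ge1$ there. So the primitive of $T_\mu F'$ is unbounded.
\end{proof}

For $r\ne2$ our results are not complete. On an invariant space without cotype $2$ we have in general only the bounds \eqref{sandwich}. Theorem \ref{lattice} closes the gap for lattices of type $2$, but it does not apply, for instance, to $\ell^p(\ell^q)$ with $p<2<q$. We single out two cases.

\begin{problem}
Let $r\neq2$. Characterize the measures $\mu\ge0$ for which the localization operator $A_\mu$ is $r$-summing on $L^p(\R^n)$, $2<p<\infty$. Do the same for $T_\mu$ on $X_E$, where $E=\ell^p(\ell^q)$ and $p<2<q$.
\end{problem}

\end{document}
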